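\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{A short proof of the inducibility theorem for blow-up graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hatami, Hirst and Norine proved that the inducibility of a large balanced blow-up of a graph $H$ is attained, in the limit, by blow-ups of $H$. We give a short elementary proof that needs no stability argument. If the vertices of a graph are weighted optimally, then every pair of vertices lies in many copies of the balanced blow-up. If the graph does not have the required form, then some pair lies in very few.

The same argument gives the exact version of the theorem, recently obtained by Chen and Liu.
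\end{abstract}

\maketitle

\noindent{\sc Keywords:} inducibility; blow-up; twins; symmetrization

\section{Introduction}\label{sec:intro}

Which large graphs are richest in induced copies of a given graph $F$? Pippenger and Golumbic~\cite{PG} introduced the \emph{inducibility} of $F$ to study this question. It is the limit, as $N\to\infty$, of the largest possible proportion of $|V(F)|$-element sets that induce $F$ in a graph on $N$ vertices. We are concerned with the case in which $F$ is a blow-up.

Given a graph $H$ and positive integers $\bk=(\bk(v))_{v\in V(H)}$, the \emph{blow-up} $H^{(\bk)}$ consists of disjoint independent sets of sizes $\bk(v)$, one for each vertex $v$. Two of these sets are completely joined if the corresponding vertices are adjacent in $H$, and there are no other edges. We write $H^{(h)}$ when all the sets have size $h$.

Bollob\'as, Egawa, Harris and Jin~\cite{BEHJ} proved that if $H$ is complete and $h$ is large, then the extremal graphs for $H^{(h)}$ are blow-ups of $H$, and they asked which other graphs behave in this way. Hatami, Hirst and Norine~\cite{HHN} showed that, asymptotically, all graphs do; this is Theorem~\ref{thm:main} below. Their proof has three stages. An extremal graph is first shown to be close to a blow-up in edit distance. Then each vertex is shown to lie in few wrong pairs. Finally, the wrong pairs are shown to destroy at least as many copies of $H^{(h)}$ as they create. Chen and Liu~\cite{CL} combined the results of~\cite{HHN} with the stability framework of Pikhurko, Slia\v{c}an and Tyros~\cite{PST} to answer the question exactly.

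Our proof replaces the three stages by two estimates of one quantity: the probability $p_{xy}$ that two given vertices $x,y$, together with the right number of random vertices, span $H^{(h)}$. In an optimally weighted graph that does at least as well as $H$, every $p_{xy}$ is at least an inverse polynomial in $h$. If the graph is not of the required form, however small the defect, then some $p_{xy}$ is exponentially small in $h$. No distance between graphs, approximate partition or hierarchy of constants is involved. The whole proof is in Sections~\ref{sec:lemmas} and~\ref{sec:main}, and it uses no result from the papers cited.

Several ingredients have earlier sources. Shifting weight between two vertices is the method of Motzkin and Straus~\cite{MS}. Frankl and R\"odl~\cite{FR} used it to show that in an optimal weighting of a hypergraph with minimal support, any two vertices of the support lie in a common edge. Lemma~\ref{lem:pairs} is a quantitative statement of this kind. The discrete form of the method is Zykov's symmetrization~\cite{Zykov}, which was applied to the inducibility of complete multipartite graphs in~\cite{BS,LPSS}. From~\cite{HHN} we take the weighted setting, the first-order optimality condition, the classification of vertices by their neighbors in a fixed twin-free subgraph, and the use of independent trials to get exponential decay. Wrong pairs are detected by means of a small subgraph in~\cite{PST} as well. Our contribution is the observation that the twins in $H^{(h)}$ turn the \emph{second-order} optimality condition into a lower bound on every $p_{xy}$, and that this bound makes stability unnecessary.

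\section{Preliminaries}\label{sec:prel}

Graphs are finite and simple, and have at least one vertex. We write $[k]=\{1,\ldots,k\}$, and $A_G$ for the adjacency matrix of $G$. A map $\phi:V(F)\to V(G)$ is a \emph{strong homomorphism} if $A_F(u,v)=A_G(\phi(u),\phi(v))$ for all $u,v$.

Vertices with equal neighborhoods are \emph{twins}; in particular, twins are not adjacent. Let $\tau(G)$ be the number of twin classes of $G$, that is, the number of distinct rows of $A_G$. This number does not change under blow-ups, and does not increase on passing to an induced subgraph. Keeping one vertex of each class gives a graph $\tilde G$ of which $G$ is a blow-up. This graph is \emph{twin-free}: its twin classes are singletons. A strong homomorphism can only identify twins, so it is injective if its domain is twin-free.

We shall use the following observation several times.
\begin{itemize}
\item[$(*)$] If $G$ contains an induced copy of $H$ and $\tau(G)\le\tau(H)$, then every vertex of $G$ is a twin of a vertex of that copy, and so $G$ is a blow-up of $H$.
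\end{itemize}
Indeed, vertices that are not twins in the copy are not twins in $G$, so the copy meets at least $\tau(H)$ twin classes of $G$.

\subsection{Weighted graphs}
Let $\mathcal M(S)$ be the set of probability measures of full support on a finite set $S$. A \emph{weighted graph} $G^\mu$ consists of a graph $G$ and a measure $\mu\in\mathcal M(V(G))$. We denote by $s(F;G^\mu)$ the probability of obtaining a strong homomorphism when the images of the vertices of $F$ are drawn independently from $\mu$. We omit $\mu$ when it is uniform. The definition also makes sense when some weights vanish, and vertices of weight zero may then be deleted. Moving weight between twins does not change $s(F;G^\mu)$.

We call a weighted graph $G^\mu$ \emph{optimal} for $F$ if $s(F;G^\mu)\ge s(F;G^{\mu'})$ for every probability measure $\mu'$ on $V(G)$. Only the weights vary in this definition, not the graph.

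\subsection{Random samples}
For vertices $x_1,\ldots,x_k$ of $G$, not necessarily distinct, let $G[x_1,\ldots,x_k]$ be the graph on $[k]$ in which $ij$ is an edge exactly when $x_ix_j\in E(G)$. When convenient, we refer to its vertex $i$ as $x_i$.

Fix a graph $F$ on $n\ge2$ vertices and a weighted graph $G^\mu$. Throughout, $z_1,z_2,\ldots$ are independent random vertices with distribution $\mu$. For $x,y\in V(G)$, possibly equal, put
\begin{align*}
p&:=\Pr\big[G[z_1,z_2,z_3,\ldots,z_n]\cong F\big],\\
p_x&:=\Pr\big[G[x,z_2,z_3,\ldots,z_n]\cong F\big],\\
p_{xy}&:=\Pr\big[G[x,y,z_3,\ldots,z_n]\cong F\big].
\end{align*}
Thus $p=\sum_x\mu(x)p_x$. Each graph on $[n]$ isomorphic to $F$ occurs as $G[z_1,\ldots,z_n]$ with probability $s(F;G^\mu)$, and hence
\begin{equation}\label{eq:ps}
p=\frac{n!}{|\Aut(F)|}\,s(F;G^\mu).
\end{equation}
Maximizing $s(F;G^\mu)$ is therefore the same as maximizing $p$, whose supremum over all weighted graphs is the inducibility of $F$.

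\section{Main Results}

Our main purpose is to prove the following theorem, which is~\cite[Theorem~3.2]{HHN} together with a description of the case of equality.

\begin{thm}\label{thm:main}
For every graph $H$ there is an integer $h_0$ with the following property. For each $h\ge h_0$, some $\nu\in\mathcal M(V(H))$ satisfies
$$s(H^{(h)};H^\nu)=\sup_G s(H^{(h)};G),$$
where $G$ ranges over all finite graphs. Moreover, if a weighted graph $G^\mu$ attains this value, then $G$ is a blow-up of $\tilde H$.
\end{thm}

We also give short proofs of its companion~\cite[Theorem~3.3]{HHN} and of the exact result~\cite[Theorem~1.3]{CL}. Write $H=\tilde H^{(\bk)}$. Following~\cite{HHN}, say that $H$ is \emph{balanced} if $\bk\circ\sigma=\bk$ for all $\sigma\in\Aut(\tilde H)$.

\begin{thm}\label{thm:balanced}
Let $h$ be sufficiently large in terms of $H$. Then $s(H^{(h)};H)=\sup_G s(H^{(h)};G)$ if and only if $H$ is balanced. In that case every weighted graph attaining the supremum is a blow-up of $\tilde H$ in which the class of each $v\in V(\tilde H)$ has weight $\bk(v)/|V(H)|$.
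\end{thm}

\begin{thm}\label{thm:exact}
Let $h$ be sufficiently large in terms of $H$, and let $N$ be sufficiently large in terms of $H$ and $h$. Then every $N$-vertex graph with the largest number of induced copies of $H^{(h)}$ is a blow-up of $H$.
\end{thm}

\section{Technical lemmas}\label{sec:lemmas}

The first lemma gives the lower bound on $p_{xy}$.

\begin{lem}\label{lem:pairs}
Let $F$ be a graph on $n$ vertices in which every twin class has at least two vertices. If $G^\mu$ is optimal for $F$, then $p_{xy}\ge p/(n-1)$ for all $x,y\in V(G)$.
\end{lem}

\begin{proof}
Whether $G[z_1,\ldots,z_n]$ is isomorphic to $F$ does not depend on the order of the $z_i$. Hence moving weight $t$ from $y$ to $x$ changes $p$ by
$$n(p_x-p_y)\,t+\binom n2(p_{xx}-2p_{xy}+p_{yy})\,t^2+O(|t|^3).$$
By optimality, this is at most zero for all small $t$ of either sign. So $p_x=p_y$, and the coefficient of $t^2$ is at most zero. As $p$ is an average of the $p_x$, we obtain
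\begin{equation}\label{eq:optimality}
p_x=p\qquad\text{and}\qquad p_{xx}+p_{yy}\le 2p_{xy}
\end{equation}
for all $x,y$.

If $G[x,z_2,\ldots,z_n]\cong F$, then in this graph vertex $1$ has a twin $i\ge2$, and replacing $z_i$ by $x$ leaves the graph unchanged. For each fixed $i$, the sequence with $z_i$ replaced by $x$ spans a copy of $F$ with probability $p_{xx}$. A union bound over $i$ gives
\begin{equation}\label{eq:diagonal}
p_x\le(n-1)p_{xx}.
\end{equation}
Apply this to both $x$ and $y$, and use~\eqref{eq:optimality}.
\end{proof}

The second lemma finds the pair for which $p_{xy}$ will be small. Its bound does not depend on how close $G$ is to a blow-up.

\begin{lem}\label{lem:witness}
Let $T$ be a twin-free graph on $[r]$, and let $s(T;G^\mu)>0$. If $G$ is not a blow-up of $T$, then there are $x,y\in V(G)$ such that
$$\Pr\big[\tau(G[x,y,z_1,\ldots,z_r])>r\big]\ge\frac{s(T;G^\mu)}{r(r+1)}.$$
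\end{lem}

\begin{proof}
The graph $G$ contains an induced copy of $T$, so $\tau(G)>r$ by~$(*)$. Fix $x_0,\ldots,x_r$ in distinct twin classes of $G$. For $i\ne j$, fix a vertex $y_{ij}=y_{ji}$ adjacent to exactly one of $x_i,x_j$. By the union bound, it suffices to show that whenever $G[z_1,\ldots,z_r]=T$, one of the $r(r+1)$ graphs
$$G_{ij}:=G[x_i,y_{ij},z_1,\ldots,z_r]\qquad(i\ne j)$$
has more than $r$ twin classes.

Suppose that none does. By~$(*)$, in $G_{ij}$ the vertex $x_i$ is a twin of some $z_c$. Since $T$ is twin-free, the index $c\in[r]$ is determined by the neighbors of $x_i$ among $z_1,\ldots,z_r$, and so it depends only on $i$. Two of the $r+1$ vertices, say $x_i$ and $x_j$, have the same index $c$. Looking at $G_{ij}$ and at $G_{ji}$, we find
$$A_G(x_i,y_{ij})=A_G(z_c,y_{ij})=A_G(x_j,y_{ij}),$$
contrary to the choice of $y_{ij}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

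From now on $m:=|V(H)|$, $r:=\tau(H)$, $F:=H^{(h)}$ and $n:=hm$. The next lemma compares the two estimates. The factor $\frac12$ in it, and the denominator $n$ in place of $n-1$, only serve to leave room for Theorem~\ref{thm:exact}.

\begin{lem}\label{lem:blowup}
There is $h_0=h_0(H)\ge3$ such that the following holds for all $h\ge h_0$. If $s(F;G^\mu)\ge\frac12s(F;H)$ and $p_{xy}\ge p/n$ for all $x,y\in V(G)$, then $G$ is a blow-up of $\tilde H$.
\end{lem}

\begin{proof}
Draw $n$ vertices of $H$ uniformly and independently, and record how often each vertex appears. There are at most $(n+1)^m$ outcomes. The most likely one is $(h,\ldots,h)$, for which the sample spans $F$. By~\eqref{eq:ps} and the first assumption, it follows that $G^\mu$ satisfies
\begin{equation}\label{eq:plower}
p\ge\tfrac12(n+1)^{-m}.
\end{equation}
Also, $F$ contains $h$ disjoint induced copies of $\tilde H$, so
$$s(\tilde H;G^\mu)^h\ge s(F;G^\mu)\ge\tfrac12s(F;H)\ge\tfrac12m^{-hm}.$$
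Hence $s(\tilde H;G^\mu)\ge\frac12m^{-m}$.

Suppose that $G$ is not a blow-up of $\tilde H$. Lemma~\ref{lem:witness} provides $x,y$ with
$$\Pr\big[\tau(G[x,y,z_1,\ldots,z_r])>r\big]\ge\epsilon:=\frac{1}{2r(r+1)m^m}.$$
Among $z_3,\ldots,z_n$ choose $h-2$ disjoint blocks of $r$ terms each. Since $\tau(F)=r$, the graph $G[x,y,z_3,\ldots,z_n]$ can be isomorphic to $F$ only if $\tau(G[x,y,B])\le r$ for every block $B$. These $h-2$ events are independent, because $x$ and $y$ are fixed. Therefore
$$\frac{1}{2(hm+1)^{m+1}}\le\frac pn\le p_{xy}\le(1-\epsilon)^{h-2}.$$
As $m$ and $\epsilon$ depend only on $H$, this is false for all large $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h\ge h_0$. By Lemmas~\ref{lem:pairs} and~\ref{lem:blowup}, every optimal weighted graph $G^\mu$ with $s(F;G^\mu)\ge s(F;H)$ is a blow-up of $\tilde H$.

By compactness, some probability measure $\nu$ on $V(H)$ maximizes $s(F;H^\nu)$. Every twin class of $H$ has positive weight, as otherwise all samples would have fewer than $r$ twin classes and $s(F;H^\nu)$ would vanish. After spreading the weight evenly within each class, we have $\nu\in\mathcal M(V(H))$.

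Suppose that $s(F;G^\mu)>s(F;H^\nu)$ for some $G^\mu$. Replacing $\mu$ by a maximizing measure on $V(G)$ and deleting the vertices of weight zero, we may assume that $G^\mu$ is optimal. Then $G$ is a blow-up of $\tilde H$. Giving each twin class of $H$ the weight of the corresponding class of $G$ yields the same density of $F$, contrary to the choice of $\nu$.

Thus $s(F;H^\nu)$ is the maximum over all weighted graphs. It is also the supremum over unweighted graphs, since it is approached by blow-ups of $H$ whose proportions tend to $\nu$. Finally, a weighted graph that attains it is optimal, and hence is a blow-up of $\tilde H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:balanced}}

Let $\phi$ be a strong homomorphism from $F$ to $\tilde H$. On any set consisting of one vertex from each twin class of $F$, it is an isomorphism onto $\tilde H$. Exchanging one vertex of this set for a twin shows that $\phi$ is constant on twin classes. So for every probability measure $\nu$ on $V(\tilde H)$,
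\begin{equation}\label{eq:formula}
s(F;\tilde H^\nu)=\sum_{\sigma\in\Aut(\tilde H)}\ \prod_{v\in V(\tilde H)}\nu(v)^{h\bk(\sigma(v))}.
\end{equation}
By Theorem~\ref{thm:main}, the maximum of~\eqref{eq:formula} is $\sup_G s(F;G)$. Its value at $\nu=\bk/m$ is $s(F;H)$.

If $H$ is balanced, then all terms of the sum are equal, and the weighted AM--GM inequality shows that $\bk/m$ is the unique maximizer. Together with the last assertion of Theorem~\ref{thm:main}, this also gives the description of the extremal weighted graphs.

Conversely, suppose that $\bk/m$ is a maximizer, and let $w_\sigma>0$ be the value there of the term indexed by $\sigma$. The partial derivatives of~\eqref{eq:formula} are all equal at this point, which means that $\sum_\sigma w_\sigma(\bk\circ\sigma)=\lambda\bk$ for some $\lambda$. Summing the coordinates gives $\lambda=\sum_\sigma w_\sigma$. So $\bk$ is a convex combination, with positive coefficients, of the vectors $\bk\circ\sigma$. These all have the same Euclidean norm as $\bk$, so by strict convexity they all equal $\bk$. \qed

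\section{Proof of Theorem~\ref{thm:exact}}

Fix $h\ge h_0$, with $h_0$ as in Lemma~\ref{lem:blowup}. Let $G$ be an extremal graph on $N$ vertices, with the uniform measure. Implied constants below depend only on $H$ and $h$. A sample of $n$ vertices contains a repetition with probability $O(1/N)$, so comparing $G$ with a blow-up of $H$ with nearly equal parts gives $s(F;G)\ge s(F;H)-O(1/N)$.

Let $x\ne y$ be vertices of $G$. For $u,v\in\{x,y\}$, let $a_u$ count the $(n-1)$-subsets $Z$ of $V(G)\setminus\{x,y\}$ with $G[u,Z]\cong F$, and let $b_{uv}$ count its $(n-2)$-subsets $Z$ with $G[u,v,Z]\cong F$. Then
$$p_u=\frac{(n-1)!\,a_u}{N^{n-1}}+O(1/N),\qquad p_{uv}=\frac{(n-2)!\,b_{uv}}{N^{n-2}}+O(1/N).$$
Exactly $a_x+a_y+b_{xy}$ induced copies of $F$ meet $\{x,y\}$. Replacing $y$ by a new twin of $x$, or $x$ by a new twin of $y$, does not affect the other copies. By extremality,
$$2a_x+b_{xx}\le a_x+a_y+b_{xy}\qquad\text{and}\qquad 2a_y+b_{yy}\le a_x+a_y+b_{xy}.$$
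Hence $|a_x-a_y|\le b_{xy}\le N^{n-2}$ and $b_{xx}+b_{yy}\le2b_{xy}$. So both parts of~\eqref{eq:optimality} hold up to an error $O(1/N)$. The proof of~\eqref{eq:diagonal} did not use optimality, and we obtain
$$p_{xy}\ge\frac{p}{n-1}-O(1/N)\qquad\text{for all }x,y\in V(G).$$
Since $p$ is bounded away from zero, Lemma~\ref{lem:blowup} applies when $N$ is large, and gives $\tau(G)=r$. As $G$ contains an induced copy of $F$, and therefore of $H$, it is a blow-up of $H$ by~$(*)$. \qed

\section{Concluding remarks}

\subsection{The size of $h_0$}
The proof of Lemma~\ref{lem:blowup} gives $h_0=m^{m+O(1)}$ for $m\ge2$. With longer blocks it gives
$$h_0=O(m^3\log^2m),$$
and this bound then holds in all three theorems. To see this, assume the hypotheses of the lemma, and put $\ell:=\lceil m\ln(4m)\rceil$ and $b:=\lfloor(n-2)/\ell\rfloor$. If $h\ge Cm^3\ln^2m$ for a large absolute constant $C$, then $b\ge32m^2\ln\big(4(n+1)^{m+1}\big)$. By~\eqref{eq:plower},
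\begin{equation}\label{eq:b}
2^{-b}\le e^{-b/(32m^2)}\le\frac{p}{2n}.
\end{equation}
Choose $b$ disjoint blocks of $\ell$ terms among $z_3,\ldots,z_n$, and let $q$ be the probability that the graph spanned by a given block contains an induced $\tilde H$.

Conditioned on being isomorphic to $F$, the graph $G[z_1,\ldots,z_n]$ is a uniformly random relabeling of $F$. A given block then fails to contain $\tilde H$ with probability at most $m(1-1/m)^\ell\le\frac14$. By Markov's inequality, with conditional probability at least $\frac12$, at least half of the blocks contain $\tilde H$. Without the conditioning the blocks are independent, so $p/2\le2^bq^{b/2}$. By~\eqref{eq:b}, this implies $q\ge\frac1{16}$.

If $G$ is not a blow-up of $\tilde H$, apply the proof of Lemma~\ref{lem:witness} to a copy of $\tilde H$ inside the block. It gives $x,y$ with
$$\Pr\big[\tau(G[x,y,z_1,\ldots,z_\ell])>r\big]\ge\frac{q}{r(r+1)}\ge\frac1{32m^2}.$$
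Then $p_{xy}\le e^{-b/(32m^2)}<p/n$, a contradiction. We have not tried to optimize the bound further.

\subsection{Hypergraphs}
An extension of Theorem~\ref{thm:main} to colored hypergraphs is proposed in~\cite[Section~7.2]{HHN}. Our argument does not give it as it stands. The second-order condition controls pairs of vertices, which suffices for graphs because adjacency is a property of pairs. For $k$-uniform hypergraphs the same approach would call for a version of Lemma~\ref{lem:pairs} for $k$-tuples.

\end{document}
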